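\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
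\newcommand{\osc}{\operatorname{osc}}
\newcommand{\step}[1]{\par\medskip\noindent{\it\bfseries #1}\quad}

\begin{document}

\title[Singularities in the sharp-interface limit]{Finite-time singularities in the sharp-interface limit of the nonhomogeneous incompressible Navier-Stokes/Allen-Cahn system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Keywords}: Nonhomogeneous Navier-Stokes equations; Allen-Cahn equation; sharp-interface limit; Marangoni stress; finite-time blow-up}
\thanks{{\it AMS Subject Classification}: 35Q35, 35B44, 76D45, 76T06}

\begin{abstract}
The nonhomogeneous incompressible Navier-Stokes/Allen-Cahn system with constant viscosity has global strong solutions in two dimensions. We prove that their regularity is lost in finite time when the interface becomes sharp. Because the density is coupled into the Allen-Cahn equation, the surface tension is proportional to the square root of the density. Along a flat interface in a periodic channel, this leads to the Navier-Stokes equations driven by the Marangoni stress of a transported tension. We show that \emph{every} strong solution of the latter problem blows up in finite time unless the initial tension is constant. There is no external force, and there is no restriction on the density ratio or on the size of the data. For the diffuse model we deduce that, for reflection-symmetric data whose density is not constant along the interface, every H\"older norm of the density diverges within a fixed time as the thickness tends to zero. For a fixed small thickness, the density loses every modulus of continuity as time tends to infinity.
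\end{abstract}

\maketitle

\section{Introduction}

A diffuse interface model replaces the boundary between two fluids by a layer of small thickness $\eps$. Its regularity theory carries information about two-phase flow to the extent that it survives the limit $\eps\to0$. We study this limit for the nonhomogeneous incompressible Navier-Stokes/Allen-Cahn (NSAC) system
\begin{equation}\label{nsac}
\begin{cases}
\partial_t\rho+\bu\cdot\nabla\rho=0,\qquad \dv\bu=0,\\
\rho\partial_t\bu+\rho(\bu\cdot\nabla)\bu-\dv\mathbb D\bu+\nabla p=-\eps\dv(\nabla\chi\otimes\nabla\chi),\\
\rho\partial_t\chi+\rho\bu\cdot\nabla\chi=-\gamma_\eps m(\chi)\mu,\\
\rho\mu=-\eps\Delta\chi+\eps^{-1}\rho F'(\chi)
\end{cases}
\end{equation}
in the channel $\Omega=\T\times(-1,1)$, where $\T=\mathbb R/2\pi\mathbb Z$, with
\begin{equation}\label{bc}
\bu=0,\quad\partial_{\mathbf n}\chi=0\qquad\text{on }\partial\Omega .
\end{equation}
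The unknowns are the density $\rho$, the velocity $\bu$, the pressure $p$, the phase variable $\chi$ and the chemical potential $\mu$. We write $\mathbb D\bu$ for the symmetric gradient and take $F(s)=\frac14(s^2-1)^2$. The mobility $m$ is smooth, even, and bounded between positive constants. We assume that $\gamma_\eps\to\infty$ as $\eps\to0$; the usual constant-mobility scaling is $\gamma_\eps=\eps^{-1}$. Strong solutions satisfy
\begin{equation}\label{energy}
\ddt E_\eps+\int_\Omega\big(|\mathbb D\bu|^2+\gamma_\eps m(\chi)\mu^2\big)=0,\qquad
E_\eps=\int_\Omega\Big(\frac12\rho|\bu|^2+\frac\eps2|\nabla\chi|^2+\frac\rho\eps F(\chi)\Big).
\end{equation}

For fixed $\eps$, local strong solutions were obtained by Li and Huang \cite{LH}. Li and Ye \cite{LY} constructed global weak solutions. For constant viscosity they also proved global existence of strong solutions in two dimensions, and exponential relaxation in three dimensions for data close to a pure phase. Related results for Cahn-Hilliard dynamics and for mass-conserving Allen-Cahn dynamics are in \cite{GT,GGW}.

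For matched densities, the limit $\eps\to0$ has been justified as long as the limit problem has a smooth solution; see \cite{AF,HL} for constant mobility and \cite{AFM} for vanishing mobility. Liu and Tonegawa \cite{LT} study the two-dimensional limit as a Brakke flow, and Jiang, Su and Xie \cite{JSX} apply a relative energy method to an inhomogeneous system. These works do not decide whether the two-dimensional regularity of \cite{LY} is uniform in $\eps$. We show that it is not. The cause is the feature that distinguishes \eqref{nsac} from the simpler models, namely the factor $\rho$ in front of the potential.

Because of this factor, a transition layer has tension $\frac{2\sqrt2}3\sqrt\rho$. Variations of the density along the interface therefore drive a Marangoni flow, which in turn transports the density. We consider flows that are symmetric about the line $\Gamma=\T\times\{0\}$, with the interface on $\Gamma$. Writing $(x,y)$ for the coordinates and $\Omega_+=\T\times(0,1)$, we are led to
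\begin{equation}\label{M}
\begin{cases}
\partial_t\rho+\bu\cdot\nabla\rho=0,\qquad\dv\bu=0&\text{in }\Omega_+,\\
\rho\partial_t\bu+\rho(\bu\cdot\nabla)\bu-\frac12\Delta\bu+\nabla p=0&\text{in }\Omega_+,\\
u_2=0,\qquad-\frac12\partial_yu_1=\partial_x\theta,\qquad\partial_t\theta+u_1\partial_x\theta=0&\text{on }\Gamma,\\
\bu=0&\text{on }\{y=1\},
\end{cases}
\end{equation}
with $\theta=\frac{\sqrt2}3\sqrt\rho\,|_\Gamma$. After reflection, a solution of \eqref{M} solves the classical two-phase Navier-Stokes problem with a flat material interface of tension $2\theta$. We treat $\theta$ as a separate unknown. Thus \eqref{M} also covers thermocapillary flow without heat conduction, for any dependence of the tension on the temperature.

If inertia is discarded and the fluid is infinitely deep, \eqref{M} reduces to a one-dimensional equation in which $\theta$ is transported by its Hilbert transform. Thess, Spirn and J\"uttner \cite{TSJ} derived that equation as a model of Marangoni convection and predicted singularities. C\'ordoba, C\'ordoba and Fontelos \cite{CCF} proved blow-up for it. Silvestre and Vicol \cite{SV} gave further proofs, one of which uses De Giorgi's method. We know of no blow-up result for the Navier-Stokes problem \eqref{M} itself. Our results are the following.

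\begin{enumerate}[(i)]
\item {\bf(Decay of the tension)} For finite-energy solutions of \eqref{M} on $[0,T]$ with $\theta\in L^\infty(0,T;H^s)$ for some $s>\frac12$, one has $\inf_t\max_x\theta-\sup_t\min_x\theta\le CT^{-1/16}$. The constant does not depend on the $H^s$ norm (Theorem \ref{T3}).
\item {\bf(Finite-time blow-up)} For smooth $(\bu_0,\theta_0)$ and any density bounded between positive constants, \eqref{M} has a local strong solution. A maximal strong solution is global if and only if $\theta_0$ is constant. Otherwise $\partial_x\theta$ blows up in finite time (Theorem \ref{T4}).
\item {\bf(Breakdown in the sharp-interface limit)} For symmetric solutions of \eqref{nsac} with bounded energy and with $\rho_0|_\Gamma$ not constant, there is a time $T_*$, independent of $\eps$, such that $\sup_{t\le T_*}\|\rho_\eps(t)\|_{C^\alpha}\to\infty$ as $\eps\to0$, for every $\alpha\in(0,1)$ (Theorem \ref{T5}).
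\item {\bf(Fixed thickness)} For the same solutions and each small $\eps$, the family $\rho_\eps(t_n)$ fails to be equicontinuous along every sequence $t_n\to\infty$ (Theorem \ref{T6}).
\end{enumerate}

In (ii) and (iii) the fluid may start from rest, with a density arbitrarily close to a constant in $C^\infty$. No symmetry or monotonicity along the interface is required.

We borrow from \cite{SV} the idea of playing a De Giorgi decay estimate against the conservation of $\max\theta$. The new difficulty is inertia. It adds to the Hilbert transform a velocity $\bv$ that is produced by the singular motion itself and acts through a merely bounded density. No Lipschitz bound for $\bv$ is available a priori. We prove instead that $\bv|_\Gamma$ is bounded in $L^1(0,T;H^1(\T))$, uniformly in $T$, by the energy, $\|\theta\|_{L^\infty}$ and the density bounds alone. Such a drift produces a sublinear error in De Giorgi's iteration. We absorb it by running the iteration on time intervals that shrink to a point selected by the maximal function.

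\begin{Remark}
The interface stays flat because of the reflection symmetry, and we make no claim about nonsymmetric interfaces. Result (iii) is unconditional, but we do not prove that solutions of \eqref{nsac} converge to the strong solution of \eqref{M} before its blow-up time. The exponent $1/16$ is not expected to be sharp.
\end{Remark}

Section 2 contains the linear estimates. Results (i)--(iv) are proved in Sections 3--6, in this order. Appendix A contains the local theory for \eqref{M}.

\section{Preliminaries}

We fix $0<\rho_*\le\rho^*$. The norm and inner product of $L^2(\Omega_+)$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and $\langle\cdot,\cdot\rangle$ is the duality pairing on $\T\simeq\Gamma$. Let
\[
\bV=\{\bphi\in H^1(\Omega_+)^2:\ \dv\bphi=0,\ \phi_2|_\Gamma=0,\ \bphi|_{y=1}=0\},
\]
and let $\bH$ be its closure in $L^2$. Extending $\phi_1$ evenly and $\phi_2$ oddly identifies $\bV$ with the symmetric solenoidal fields in $H_0^1(\Omega)$. Hence the Poincar\'e inequality and the usual regularity theory of the Stokes operator are available. Moreover, $(\mathbb D\bu,\nabla\bphi)=\frac12(\nabla\bu,\nabla\bphi)$ on $\bV$.

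Let $\Lambda=|\partial_x|$ and $[f]^2=\langle f,\Lambda f\rangle$. The formula
\[
\langle f,\Lambda h\rangle=\frac1{8\pi}\iint_{\T^2}\frac{(f(x)-f(x'))(h(x)-h(x'))}{\sin^2((x-x')/2)}\ud x\ud x'
\]
shows that, for Lipschitz $\Phi$ and $k\in\mathbb R$,
\begin{equation}\label{pos}
[\Phi(f)]\le\operatorname{Lip}(\Phi)[f],\qquad\langle(f-k)_+,\Lambda f\rangle\ge[(f-k)_+]^2 .
\end{equation}
Splitting into low and high frequencies gives the Nash inequality
\begin{equation}\label{nash}
\|f\|_{L^2(\T)}^2\le C\|f\|_{L^1(\T)}\big([f]+\|f\|_{L^1(\T)}\big).
\end{equation}
We also use the standard product estimates on $\T$, for $\frac12<s<1$:
\begin{equation}\label{prod}
\|fh\|_{H^{1/2}}\le C\|f\|_{H^{1/2}}\|h\|_{H^{5/8}},\qquad
\|fh\|_{H^{1-s}}\le C_s\|f\|_{H^{1/2}}\|h\|_{H^{1/2}}.
\end{equation}

For $f\in H^{1/2}(\T)$, let $\cS f\in\bV$ be the stationary Stokes flow driven by the tension $f$:
\begin{equation}\label{S}
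\tfrac12(\nabla\cS f,\nabla\bphi)=\langle\partial_xf,\phi_1\rangle\qquad\text{for all }\bphi\in\bV.
\end{equation}

\begin{Lemma}\label{LS}
The operator $\cS$ is bounded from $H^s(\T)$ to $H^{s+1/2}(\Omega_+)$ for $-\frac12\le s\le1$, from $H^{-5/8}(\T)$ to $L^{3/2}(\Omega_+)$, and from $C^{1,\alpha}(\T)$ to $C^{1,\alpha}(\overline{\Omega_+})$ for $0<\alpha<1$. Moreover,
\begin{equation}\label{Sprop}
C^{-1}[f]\le\|\nabla\cS f\|\le C[f],\qquad
\partial_x(\cS f)_1|_\Gamma=-\Lambda f+\mathcal Rf,\qquad\|\mathcal Rf\|_{C^1}\le C[f].
\end{equation}
\end{Lemma}

\begin{proof}
Let $\zeta(y)$ be a smooth cutoff, equal to $1$ near $y=0$ and to $0$ near $y=1$. Set
\[
\psi=\sum_{k\ne0}i\operatorname{sgn}(k)\hat f_k\,y\,e^{-|k|y}e^{ikx},\qquad
\bU^0=\big(\partial_y(\zeta\psi),-\partial_x(\zeta\psi)\big).
\]
On $\Gamma$ we have $U^0_2=0$, $\partial_xU^0_1=-\Lambda f$ and $-\frac12\partial_yU^0_1=\partial_xf$. Since $\psi$ is biharmonic, $\bU^0$ solves the Stokes equations up to a smooth force supported in $\operatorname{supp}\zeta'$. Every $C^j$ norm of this force is at most $C_j\|f-\hat f_0\|_{H^{-1}}$. By elliptic regularity, the same is true of $\cS f-\bU^0$. This gives the statements about $\mathcal R$.

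The Sobolev bounds for $\bU^0$ follow from Parseval's identity. The H\"older bound follows from the corresponding bounds for the Hilbert transform and the Poisson integral. We also have
\[
\|\bU^0(\cdot,y)\|_{L^2(\T)}\le Cy^{-5/8}\|f\|_{H^{-5/8}},
\]
and $y^{-5/8}\in L^{3/2}(0,1)$, which gives the $L^{3/2}$ bound. Finally, taking $\bphi=\bU^0$ in \eqref{S} yields $[f]^2\le\frac12\|\nabla\cS f\|\|\nabla\bU^0\|\le C\|\nabla\cS f\|[f]$.
\end{proof}

In the next lemma, $\bu\in L^\infty(0,T;\bH)\cap L^2(0,T;\bV)$ and $\rho$ satisfy
\begin{equation}\label{class}
\begin{gathered}
\rho_*\le\rho\le\rho^*,\qquad\|\bu\|_{L^\infty(0,T;L^2)}+\|\nabla\bu\|_{L^2(0,T;L^2)}\le M,\\
\int_0^T(\rho,\partial_t\varphi+\bu\cdot\nabla\varphi)\ud t=0\qquad\text{for all }\varphi\in C_c^1(\overline{\Omega_+}\times(0,T)).
\end{gathered}
\end{equation}
Then $\rho\in C([0,T];L^2)$ by the DiPerna-Lions theory \cite{L}, and $\int_0^T\|\bu\|_{L^4}^4\ud t\le CM^4$ by Ladyzhenskaya's inequality. We write
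\[
\mathcal B(\bv,\bphi)=\int_0^T\Big\{-\big(\rho\bv,\partial_t\bphi+(\bu\cdot\nabla)\bphi\big)+\tfrac12(\nabla\bv,\nabla\bphi)\Big\}\ud t .
\]

\begin{Lemma}\label{Llin}
Assume \eqref{class}. Let $\bg\in L^2(0,T;L^2)$, and let $\bv\in L^\infty(0,T;\bH)\cap L^2(0,T;\bV)$ satisfy $\mathcal B(\bv,\bphi)=\int_0^T(\bg,\bphi)\ud t$ for all $\bphi\in C_c^1((0,T);\bV)$. Then
\begin{equation}\label{lin}
\int_0^T\|\bv\|_{H^{3/2}}\ud t\le C\Big(\|\bv\|_{L^\infty(0,T;L^2)}+\int_0^T\|\bg\|_{L^{3/2}}\ud t\Big),
\end{equation}
where $C$ depends only on $\rho_*,\rho^*$ and $M$.
\end{Lemma}

\begin{proof}
Consider $\rho(\partial_t\bw+\bu\cdot\nabla\bw)-\frac12\Delta\bw+\nabla\pi=\bg$ with $\bw(s)=\ba\in\bV$, and use the Galerkin method with the eigenfunctions of the Stokes operator $\mathbf A$. Test with $\bw$, $\partial_t\bw$ and $\mathbf A\bw$, and note that
$\|\bu\cdot\nabla\bw\|\le C\|\bu\|_{L^4}\|\nabla\bw\|^{1/2}\|\bw\|_{H^2}^{1/2}$.
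We obtain a strong solution with
\begin{gather}
\ddt\int\rho|\bw|^2+\|\nabla\bw\|^2=2(\bg,\bw),\notag\\
\ddt\|\nabla\bw\|^2+c\big(\|\partial_t\bw\|^2+\|\bw\|_{H^2}^2\big)\le C\|\bu\|_{L^4}^4\|\nabla\bw\|^2+C\|\bg\|^2 .\label{H1}
\end{gather}
For $\bg=0$ write $\bw(t)=\cU(t,s)\ba$. Multiply \eqref{H1} by $t-s$, as is customary for rough densities (see \cite{PZZ}). The Gr\"onwall and Poincar\'e inequalities give
\begin{equation}\label{smooth}
e^{c(t-s)}\|\bw(t)\|+(t-s)^{1/2}\|\nabla\bw(t)\|+\Big(\int_s^T(t'-s)\|\bw\|_{H^2}^2\ud t'\Big)^{1/2}\le C\|\ba\|.
\end{equation}
Thus $\cU$ extends to $\bH$.

Reversing time, we obtain the solution $\bphi(s)=\cU^*(s,t)\bb$, $s\le t$, of
\[
\rho(\partial_s\bphi+\bu\cdot\nabla\bphi)+\tfrac12\Delta\bphi=\nabla\pi,\qquad\bphi(t)=\bb,
\]
with the same estimates. By interpolation,
\begin{equation}\label{L3}
\|\cU^*(s,t)\bb\|_{L^3}\le C(t-s)^{-1/6}\|\bb\|.
\end{equation}

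Modify $\bv$ on a null set of times so that $(\rho\bv,\bb)$ is continuous for each $\bb\in\bH$. For $\bb\in\bV$, the field $\cU^*(\cdot,t)\bb$ belongs to $L^2H^2\cap H^1L^2$. By density it may be used as a test function, and therefore
\[
(\rho(t)\bv(t),\bb)=(\rho(0)\bv(0),\cU^*(0,t)\bb)+\int_0^t(\bg(s),\cU^*(s,t)\bb)\ud s .
\]
In the same way, $(\rho(t)\cU(t,s)\ba,\bb)=(\rho(s)\ba,\cU^*(s,t)\bb)$. Define $\ba(s)\in\bH$ by $(\rho(s)\ba(s),\bb)=(\bg(s),\bb)$ for all $\bb\in\bH$. The two identities and \eqref{L3} give
\begin{gather}
\bv(t)=\cU(t,0)\bv(0)+\int_0^t\cU(t,s)\ba(s)\ud s,\label{duh}\\
\|\cU(t,s)\ba(s)\|\le C(t-s)^{-1/6}e^{-c(t-s)}\|\bg(s)\|_{L^{3/2}}.\notag
\end{gather}
The exponential factor comes from applying \eqref{smooth} on the second half of $[s,t]$.

Let $\bw=\cU(\cdot,s)\ba(s)$ and $\tau>0$. Apply \eqref{smooth} starting from $s+\tau/2$, and use $\|\bw\|_{H^{3/2}}^2\le C\|\bw\|_{H^1}\|\bw\|_{H^2}$. With all time intervals intersected with $(0,T)$, we get
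\[
\int_{s+\tau}^{s+2\tau}\|\bw\|_{H^{3/2}}\ud t\le C\tau^{1/4}\|\bw(s+\tau/2)\|\le C\tau^{1/12}e^{-c\tau}\|\bg(s)\|_{L^{3/2}} .
\]
This is summable over $\tau\in2^{\mathbb Z}$. The first term in \eqref{duh} is treated in the same way, with $\tau^{1/4}e^{-c\tau}\|\bv(0)\|$ on the right. Fubini's theorem now gives \eqref{lin}.
\end{proof}

\section{Decay of the tension}

We work in a class that contains both the strong solutions of \eqref{M} and the limits that arise in Section 5.

\begin{Definition}\label{Dadm}
A triple $(\rho,\bu,\theta)$ is an admissible solution of \eqref{M} on $[0,T]$ with bound $M$ if the following hold.
\begin{enumerate}[(i)]
\item $(\rho,\bu)$ satisfies \eqref{class}, and $|\theta|\le M$.
\item $\theta\in C(\T\times[0,T])\cap L^\infty(0,T;H^s(\T))$ for some $s\in(\frac12,1)$, and $\partial_t\theta+u_1\partial_x\theta=0$ on $\Gamma$ in the sense of distributions.
\item $\mathcal B(\bu,\bphi)=\int_0^T\langle\partial_x\theta,\phi_1\rangle\ud t$ for all $\bphi\in C_c^1((0,T);\bV)$.
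\end{enumerate}
\end{Definition}

The product in (ii) is defined by duality, since $u_1|_\Gamma\in L^2(0,T;H^{1/2})$.

\begin{Theorem}\label{T3}
There is a constant $C=C(\rho_*,\rho^*,M)$ such that every admissible solution on $[0,T]$ with bound $M$ satisfies
\begin{equation}\label{decay}
\inf_{0\le t\le T}\max_{\T}\theta(\cdot,t)-\sup_{0\le t\le T}\min_{\T}\theta(\cdot,t)\le CT^{-1/16}.
\end{equation}
\end{Theorem}

We begin with a De Giorgi lemma that tolerates a drift which is only integrable in time.

\begin{Lemma}\label{LDG}
Let $\theta\in C(\T\times[0,1])\cap L^2(0,1;H^{1/2})$ with $|\theta|\le M$. Let $\lambda\ge0$ with $\int_0^1\lambda\le A$, and suppose that for every $k\in\mathbb R$
\begin{equation}\label{DG}
\ddt\int_\T(\theta-k)_++[(\theta-k)_+]^2\le\lambda(t)\|(\theta-k)_+\|_{L^2(\T)}.
\end{equation}
There are constants $\delta_0,C_1>0$, depending only on $M$ and $A$, with the following property. If $|k_0|\le M$ and $\sup_t\int_\T(\theta-k_0)_+\le\delta$ for some $\delta\in(0,\delta_0]$, then there is $t_0\in[0,1]$ such that
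\[
\max_\T\theta(\cdot,t_0)\le k_0+C_1\delta^{1/8}.
\]
\end{Lemma}

\begin{proof}
By the weak $(1,1)$ inequality for the maximal function, there is $t_0\in[\frac12,1]$ such that
\[
\int_{t_0-\tau}^{t_0}\lambda\ud t\le CA\tau\qquad\text{for all }0<\tau\le\tfrac12 .
\]
Set $\omega=C_1\delta^{1/8}$ and
\[
k_j=k_0+\omega(1-2^{-j}),\quad h_j=(\theta-k_j)_+,\quad a_j=2^{-8j}\delta,\quad\tau_j=a_j^{3/4},\quad J_j=[t_0-\tau_j,t_0].
\]
We take $\delta_0$ so small that $\tau_0\le\frac12$. We claim that $\int_\T h_j\le a_j$ on $J_j$ for all $j$. This holds for $j=0$. Assume that it holds for some $j$.

Since $0\le h_{j+1}\le h_j\le2M$, we have
\begin{equation}\label{err}
\int_{J_j}\lambda\|h_{j+1}\|_{L^2}\ud t\le\int_{J_j}\lambda\|h_j\|_{L^2}\ud t\le C\tau_ja_j^{1/2}=Ca_j^{5/4}.
\end{equation}
Hence \eqref{DG} gives $\int_{J_j}[h_j]^2\ud t\le Ca_j$. As $\tau_{j+1}=2^{-6}\tau_j$, there is $t_1\in[t_0-\tau_j,t_0-\tau_{j+1}]$ with $[h_j(t_1)]^2\le Ca_j^{1/4}$. By \eqref{nash}, $\|h_j(t_1)\|_{L^2}^2\le Ca_j^{9/8}$.

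Now $h_{j+1}\le2^{j+1}\omega^{-1}h_j^2$ and $a_j^{1/8}=2^{-j}\delta^{1/8}$. Therefore $\int_\T h_{j+1}(t_1)\le CC_1^{-1}a_j$. Using \eqref{DG} and \eqref{err} once more, we obtain for $t\in[t_1,t_0]$
\[
\int_\T h_{j+1}(t)\le C\big(C_1^{-1}+\delta_0^{1/4}\big)a_j\le2^{-8}a_j=a_{j+1},
\]
provided that $C_1$ is large and $\delta_0$ is small. This proves the claim. Letting $j\to\infty$ at $t=t_0$ gives $\theta(\cdot,t_0)\le k_0+\omega$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T3}.} There are four steps. Constants denoted by $C$ depend only on $\rho_*,\rho^*$ and $M$. The $H^s$ regularity of $\theta$ is used only to justify the computations.

\step{Step 1. The chain rule on the interface.}
By \eqref{prod} and duality, $\partial_t\theta\in L^2(0,T;H^{-1/2})$ and
\begin{equation}\label{thetat}
\|\partial_t\theta\|_{H^{-5/8}}\le C[\theta]\|\nabla\bu\|.
\end{equation}
We claim that, for every Lipschitz function $\Phi$,
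\begin{equation}\label{chain}
\ddt\int_\T\Phi(\theta)=-\langle\partial_x\Phi(\theta),u_1\rangle.
\end{equation}
Suppose first that $\Phi$ is smooth, and let $\theta^\kappa$ be a mollification of $\theta$ in $x$. Then $\partial_t\theta^\kappa\to\partial_t\theta$ in $L^2H^{-1/2}$. The functions $\theta^\kappa$, $\Phi(\theta^\kappa)$ and $\Phi'(\theta^\kappa)$ converge uniformly and are bounded in $L^\infty H^s$, so they converge in $L^\infty H^{s'}$ for $s'<s$. It follows that
\[
\ddt\int_\T\Phi(\theta)=\langle\partial_t\theta,\Phi'(\theta)\rangle=-\langle\partial_x\theta,u_1\Phi'(\theta)\rangle=-\langle\partial_x\Phi(\theta),u_1\rangle .
\]
For Lipschitz $\Phi$, mollify $\Phi$. The compositions again converge uniformly and are bounded in $L^\infty H^s$, so \eqref{chain} passes to the limit.

\step{Step 2. A bound for the inertial velocity.}
Put $\bU=\cS\theta$ and $\bv=\bu-\bU$. By Lemma \ref{LS},
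\[
\bU\in L^\infty(0,T;H^{s+1/2})\cap H^1(0,T;L^2),\qquad\|\bv\|_{L^\infty(0,T;L^2)}\le C.
\]
In particular, $\nabla\bU\in L^\infty L^q$ for some $q>2$, and so
\[
\bg:=-\rho\big(\cS\partial_t\theta+(\bu\cdot\nabla)\bU\big)\in L^2(0,T;L^2).
\]
Test the continuity equation with $\bU\cdot\bphi$ and use \eqref{S}. This gives
\[
\mathcal B(\bU,\bphi)=\int_0^T\big\{\langle\partial_x\theta,\phi_1\rangle-(\bg,\bphi)\big\}\ud t .
\]
Thus $\mathcal B(\bv,\bphi)=\int_0^T(\bg,\bphi)\ud t$. By Lemma \ref{LS} and \eqref{thetat},
\[
\|\bg\|_{L^{3/2}}\le C\|\partial_t\theta\|_{H^{-5/8}}+C\|\bu\|_{L^6}\|\nabla\bU\|\le C[\theta]\|\nabla\bu\|.
\]
Let $\mathcal I=\int_0^T[\theta]^2\ud t$, which is finite, and let $\mathcal J=\int_0^T\|\bv\|_{H^{3/2}}\ud t$. Lemma \ref{Llin} and the Cauchy-Schwarz inequality yield
\begin{equation}\label{J}
\mathcal J\le C(1+\mathcal I^{1/2}).
\end{equation}
On the other hand, \eqref{chain} with $\Phi(\theta)=\theta$ and \eqref{S} give
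\[
\ddt\int_\T\theta+\frac12\|\nabla\bU\|^2=\int_\T\theta\,\partial_xv_1\le C\|\bv\|_{H^{3/2}},
\]
where we used the trace embedding $H^{3/2}(\Omega_+)\to H^1(\Gamma)$. By \eqref{Sprop}, $\mathcal I\le C(1+\mathcal J)$. Combining this with \eqref{J}, we conclude that
\begin{equation}\label{global}
\int_0^T\big([\theta]^2+\|\nabla\bu\|^2+\|\bv\|_{H^{3/2}}\big)\ud t\le C,
\end{equation}
with $C$ independent of $T$.

\step{Step 3. An interval on which the tension is nearly constant.}
The left side of \eqref{decay} is at most $2M$, so we may assume that $T$ is large. By \eqref{global}, there is an interval $I\subset[0,T]$ of length one on which the integral in \eqref{global} is at most $C/T$. Choose $t'\in I$ with $[\theta(t')]^2\le C/T$, and let $k_0$ be the mean of $\theta(t')$. By \eqref{chain} and \eqref{pos},
\[
\Big|\ddt\int_\T(\theta-k_0)^2\Big|\le C[\theta]\|\nabla\bu\|.
\]
It follows that
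\begin{equation}\label{near}
\sup_{t\in I}\int_\T|\theta-k_0|\le CT^{-1/2}.
\end{equation}

\step{Step 4. Iteration forward and backward in time.}
Let $b=\mathcal R\theta+\partial_xv_1|_\Gamma$, so that $\int_I\|b\|_{L^2(\T)}\ud t\le C$. By \eqref{Sprop}, the identity \eqref{chain} reads
\begin{equation}\label{chain2}
\ddt\int_\T\Phi(\theta)+\langle\Phi(\theta),\Lambda\theta\rangle=\int_\T\Phi(\theta)\,b .
\end{equation}
Taking $\Phi(\theta)=(\theta-k)_+$ and using \eqref{pos}, we obtain \eqref{DG} on $I$ with $\lambda=\|b\|_{L^2}$. Lemma \ref{LDG} and \eqref{near} give a time $t_+\in I$ with $\max\theta(\cdot,t_+)\le k_0+CT^{-1/16}$.

The family of identities \eqref{chain2} is invariant under
\[
\big(\theta(t),b(t)\big)\mapsto\big(-\theta(-t),-b(-t)\big).
\]
Applying Lemma \ref{LDG} to the transformed function, we find $t_-\in I$ with $\min\theta(\cdot,t_-)\ge k_0-CT^{-1/16}$. Subtracting the two bounds proves \eqref{decay}.\hfill$\Box$

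\section{Finite-time blow-up of strong solutions}

Let $r\in(2,3)$ be the exponent given by Lemma \ref{LA} below, which depends only on $\rho_*$ and $\rho^*$. Put $\alpha_0=1-2/r$, so that $W^{2,r}(\Omega_+)\subset C^{1,\alpha_0}(\overline{\Omega_+})$. Define
\[
\mathbb E_T=\big\{\bv\in W^{1,r}(0,T;L^r)\cap L^r(0,T;W^{2,r}\cap\bV):\ \partial_yv_1|_\Gamma=0\big\}.
\]

\begin{Definition}
A solution of \eqref{M} is strong on $[0,T]$ if $\rho_*\le\rho\le\rho^*$, the function $\theta$ is Lipschitz on $\T\times[0,T]$, and
\[
\theta\in L^\infty(0,T;C^{1,\alpha_0}(\T)),\qquad\bu-\cS\theta\in\mathbb E_T .
\]
\end{Definition}

For a strong solution, $\bu\in L^r(0,T;C^{1,\alpha_0})$. The density is transported by a Lipschitz flow, and the momentum equation holds almost everywhere.

\begin{Theorem}\label{T4}
Let $\rho_0$ be measurable with $\rho_*\le\rho_0\le\rho^*$. Let $\bu_0\in\bV\cap C^\infty(\overline{\Omega_+})$ and $\theta_0\in C^\infty(\T)$. Then \eqref{M} has a strong solution with these data on a maximal interval $[0,T_{\max})$. Every such solution has the following properties.
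\begin{enumerate}[(i)]
\item If $\theta_0$ is constant, then $T_{\max}=\infty$.
\item If $\theta_0$ is not constant, then
\[
T_{\max}\le C(\osc\theta_0)^{-16}<\infty,\qquad
\limsup_{t\uparrow T_{\max}}\|\partial_x\theta(t)\|_{L^\infty(\T)}=\infty,
\]
where $C$ depends only on $\rho_*$, $\rho^*$ and upper bounds for $\|\bu_0\|$ and $\|\theta_0\|_{L^\infty}$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Suppose that $\rho_0$ and $\sigma$ are smooth and that $\theta_0=\sigma(\rho_0|_\Gamma)$. Then $\rho$ is Lipschitz before $T_{\max}$, and $\theta=\sigma(\rho|_\Gamma)$. In case (ii) it is therefore the density gradient that blows up. This applies in particular to $\sigma(\rho)=\frac{\sqrt2}3\sqrt\rho$. Solutions that do not depend on a third coordinate give singular solutions in three dimensions as well.
\end{Remark}

\noindent{\bf Proof of Theorem \ref{T4}.} Local existence is proved in Appendix A. We also show there that a strong solution extends beyond a finite time $T$ whenever $\partial_x\theta$ is bounded on $\T\times[0,T)$.

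The tension is transported by the flow of $u_1|_\Gamma\in L^r(0,T;C^1)$, which consists of homeomorphisms of $\T$. Hence $\max\theta$ and $\min\theta$ do not depend on time. If $\theta_0$ is constant, then $\partial_x\theta\equiv0$, and (i) follows.

In general, testing the momentum equation with $\bu$ gives
\[
\ddt\Big(\frac12\int_{\Omega_+}\rho|\bu|^2+\int_\T\theta\Big)+\frac12\|\nabla\bu\|^2=0 .
\]
The solution is therefore admissible on each $[0,T]$ with $T<T_{\max}$, with a bound $M$ that depends only on the quantities listed in (ii). Theorem \ref{T3} gives $\osc\theta_0\le CT^{-1/16}$ for all $T<T_{\max}$. This bounds $T_{\max}$, and the continuation criterion gives the blow-up of $\partial_x\theta$.\hfill$\Box$

\section{Breakdown in the sharp-interface limit}

We return to \eqref{nsac}--\eqref{bc}. A solution is called \emph{symmetric} if $\rho$ and $u_1$ are even in $y$, while $u_2$ and $\chi$ are odd. We consider data with this symmetry such that
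\begin{equation}\label{data}
\begin{gathered}
\rho_0\in C^1(\overline\Omega)\text{ is independent of }\eps,\qquad\rho_*\le\rho_0\le\rho^*,\\
\bu_{0,\eps}\in H_0^1(\Omega),\qquad\dv\bu_{0,\eps}=0,\qquad\chi_{0,\eps}\in H^2(\Omega),\qquad\partial_{\mathbf n}\chi_{0,\eps}=0,\\
0\le\chi_{0,\eps}\le1\ \text{ in }\Omega_+,\qquad E_\eps(0)\le E_0 .
\end{gathered}
\end{equation}
An example is $\bu_{0,\eps}=0$ and $\chi_{0,\eps}=\tanh(\eps^{-1}\sin(\pi y/2))$.

Strong solutions are understood as in \cite{LY}. Thus, for every $T$,
\[
\bu\in L^2(0,T;H^2)\cap H^1(0,T;L^2),\qquad\chi\in L^\infty(0,T;H^2)\cap H^1(0,T;H^1),\qquad|\chi|\le1 .
\]
Their global existence in two dimensions is \cite[Theorem 4.1]{LY}. That theorem is stated for bounded planar domains. Its Galerkin construction applies unchanged in the channel, and it produces symmetric solutions when the basis consists of symmetric fields. The results below hold for any symmetric strong solution.

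\begin{Theorem}\label{T5}
Let $(\rho_\eps,\bu_\eps,\chi_\eps)$ be global symmetric strong solutions of \eqref{nsac}--\eqref{bc} with data satisfying \eqref{data}. Assume that $\gamma_\eps\to\infty$ and that $\rho_0|_\Gamma$ is not constant. There is a constant $C=C(\rho_*,\rho^*,E_0)$ such that, with $T_*=C(\osc_\Gamma\sqrt{\rho_0})^{-16}$,
\[
\lim_{\eps\to0}\ \sup_{0\le t\le T_*}\|\rho_\eps(t)\|_{C^\alpha(\overline\Omega)}=\infty\qquad\text{for every }\alpha\in(0,1).
\]
In particular, $\int_0^{T_*}\|\nabla\bu_\eps\|_{L^\infty}\ud t\to\infty$.
\end{Theorem}

We first record two properties of symmetric strong solutions.

First, $\chi_\eps\ge0$ in $\Omega_+$. Indeed, let $G'=1/m$ and $G(0)=0$. Then
\[
\rho^2(\partial_t+\bu\cdot\nabla)G(\chi)=\gamma_\eps\big(\eps\Delta\chi-\eps^{-1}\rho F'(\chi)\big),
\]
and $\chi=0$ on $\Gamma$. The function $\rho^2$ is transported, and $|F'(\chi)|\le C|G(\chi)|$. Testing on $\Omega_+$ with the negative part of $G(\chi)$ and applying Gr\"onwall's inequality proves the claim.

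Second, a field in $L^2(0,T;H^2)$ has the modulus of continuity $h|\log h|^{1/2}$, with a coefficient in $L^2(0,T)$. Hence $\bu_\eps$ generates a flow of homeomorphisms $X_t$. These maps and their inverses are H\"older continuous with every exponent below one, and $\rho_\eps(t)=\rho_0\circ X_t^{-1}$. The norms in Theorem \ref{T5} are therefore finite for each $\eps$. By symmetry, $X_t$ restricts to an order-preserving homeomorphism of $\Gamma$. Consequently
\begin{equation}\label{thetaeps}
\theta_\eps:=\tfrac{\sqrt2}3\sqrt{\rho_\eps}\,\big|_\Gamma
\end{equation}
has time-independent maximum, minimum and total variation. It solves $\partial_t\theta_\eps+(\bu_\eps)_1\partial_x\theta_\eps=0$, where $\partial_x\theta_\eps$ is a measure.

The next lemma identifies the capillary stress at a fixed time. We use the following known result \cite{BHM,F}: a solution $q:\mathbb R^2\to[-1,1]$ of $\Delta q=q^3-q$ that tends to $\pm1$ uniformly as $z_2\to\pm\infty$ is a translate of $\tanh(z_2/\sqrt2)$.

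\begin{Lemma}\label{Lstress}
Let $\eps\to0$ along a sequence. Let $\rho_\eps$ be equicontinuous on $\overline\Omega$, with values in $[\rho_*,\rho^*]$. Let $\chi_\eps\in H^2(\Omega)$ be odd in $y$, with $0\le\chi_\eps\le1$ in $\Omega_+$, $\partial_{\mathbf n}\chi_\eps=0$, and $\int_\Omega\eps^{-1}F(\chi_\eps)\le C$. Suppose that
\[
\rho_\eps\mu_\eps=-\eps\Delta\chi_\eps+\eps^{-1}\rho_\eps F'(\chi_\eps),\qquad\|\mu_\eps\|_{L^2(\Omega)}\to0 .
\]
Then, for every bounded equicontinuous family of matrix fields $\Psi_\eps$,
\[
\int_{\Omega_+}\eps\nabla\chi_\eps\otimes\nabla\chi_\eps:\Psi_\eps-\int_\Gamma\frac{\sqrt2}3\sqrt{\rho_\eps}\,(\Psi_\eps)_{22}\to0 .
\]
\end{Lemma}

\begin{proof}
Extend all functions evenly across $y=\pm1$. For $P_\eps=(x_\eps,y_\eps)\in\overline{\Omega_+}$, put $q_\eps(z)=\chi_\eps(P_\eps+\eps z)$. Then
\[
\Delta q_\eps=\rho_\eps(P_\eps+\eps z)F'(q_\eps)+o(1)\qquad\text{in }L^2_{\rm loc}(\mathbb R^2),
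\]
because the $L^2$ norm of $\eps\mu_\eps(P_\eps+\eps\,\cdot)$ on a fixed ball is at most $C\|\mu_\eps\|_{L^2(\Omega)}$. Thus $q_\eps$ is bounded in $H^2_{\rm loc}$. A subsequence converges locally uniformly and in $H^1_{\rm loc}$ to an entire solution of $\Delta q=\varrho F'(q)$, where $\varrho=\lim\rho_\eps(P_\eps)$.

If $y_\eps/\eps\to\infty$, then $0\le q\le1$. So $q$ is a bounded superharmonic function on $\mathbb R^2$, and hence $q\equiv0$ or $q\equiv1$. It follows that for each $\delta\in(0,\frac12)$ there is $R$ such that, for small $\eps$, the function $\chi_\eps$ takes values in $[0,\delta]\cup[1-\delta,1]$ on $\{R\eps\le y\le1\}$. This set is connected, and the first alternative contradicts the bound on $\int\eps^{-1}F(\chi_\eps)$. Therefore
\begin{equation}\label{away}
\chi_\eps\ge1-\delta\qquad\text{for }R\eps\le y\le1 .
\end{equation}
Take $\zeta(y)$ equal to $0$ for $y\le R\eps$ and to $1$ for $y\ge(R+1)\eps$, with $|\zeta'|\le2/\eps$. Test the equation on $\Omega_+$ with $(\chi_\eps-1)\zeta^2$. On the support of $\zeta$ we have $F'(\chi_\eps)(\chi_\eps-1)\ge\frac12(1-\chi_\eps)^2$. Young's inequality gives
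\begin{equation}\label{tail}
\int_{\Omega_+}\eps|\nabla\chi_\eps|^2\zeta^2\le C\eps\|\mu_\eps\|_{L^2}^2+C\eps\int_{\Omega_+}(1-\chi_\eps)^2|\zeta'|^2\le o(1)+C\delta^2 .
\end{equation}

If $P_\eps\in\Gamma$, then $q$ is odd in $z_2$. By \eqref{away} it tends to $\pm1$ uniformly as $z_2\to\pm\infty$. Hence $q=Q_\varrho(z_2):=\tanh(\sqrt{\varrho/2}\,z_2)$. Since the points $P_\eps\in\Gamma$ were arbitrary, $q_\eps-Q_{\rho_\eps(P_\eps)}\to0$ in $H^1_{\rm loc}$, uniformly with respect to $P_\eps\in\Gamma$. Summing over cells of width comparable to $\eps$, we obtain
\[
\int_{\{0<y<(R+1)\eps\}}\eps\nabla\chi_\eps\otimes\nabla\chi_\eps:\Psi_\eps
=\int_\Gamma(\Psi_\eps)_{22}\int_0^{R+1}|Q'_{\rho_\eps(x,0)}(z)|^2\ud z\ud x+o(1).
\]
Finally, $\int_0^\infty|Q_\varrho'|^2\ud z=\frac{\sqrt2}3\sqrt\varrho$. We conclude from \eqref{tail} by letting $\delta\to0$ and $R\to\infty$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T5}.} Suppose that $\rho_\eps$ is bounded in $L^\infty(0,T;C^\alpha(\overline\Omega))$ along a sequence $\eps\to0$. We show in three steps that $T\le C(\osc_\Gamma\sqrt{\rho_0})^{-16}$, with $C=C(\rho_*,\rho^*,E_0)$. The theorem then follows with any larger constant.

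\step{Step 1. Compactness.}
By \eqref{energy}, $\bu_\eps$ is bounded in $L^\infty(0,T;\bH)\cap L^2(0,T;\bV)$, the stress $\eps\nabla\chi_\eps\otimes\nabla\chi_\eps$ is bounded in $L^\infty(0,T;L^1)$, and
\begin{equation}\label{mu}
\int_0^T\|\mu_\eps\|_{L^2}^2\ud t\le C/\gamma_\eps .
\end{equation}
Also, $\partial_t\rho_\eps$ is bounded in $L^\infty(0,T;H^{-1})$. Along a subsequence, $\rho_\eps\to\rho$ uniformly on $\overline\Omega\times[0,T]$ and $\bu_\eps\rightharpoonup\bu$ in $L^2(0,T;\bV)$. The pair $(\rho,\bu)$ satisfies \eqref{class} with $M=M(\rho_*,\rho^*,E_0)$.

Let $\mathbb P$ be the orthogonal projection onto $\bH$. The momentum equation bounds $\partial_t\mathbb P(\rho_\eps\bu_\eps)$ in $L^2(0,T;(\bV\cap H^3)')$. Hence $\mathbb P(\rho_\eps\bu_\eps)\to\mathbb P(\rho\bu)$ in $C([0,T];\bV')$. Pairing with $\bu_\eps$, as in \cite{L}, gives $\iint\rho_\eps|\bu_\eps|^2\to\iint\rho|\bu|^2$. Therefore $\bu_\eps\to\bu$ strongly in $L^2(\Omega_+\times(0,T))$.

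The functions $\theta_\eps$ in \eqref{thetaeps} converge uniformly to $\theta=\frac{\sqrt2}3\sqrt\rho\,|_\Gamma$. They are bounded in $C^\alpha(\T)$ and have a fixed total variation, so
\[
\|\theta_\eps(\cdot+h,t)-\theta_\eps(\cdot,t)\|_{L^2(\T)}^2\le C'|h|^{1+\alpha},
\]
with $C'$ independent of $\eps$ and $t$. Thus $\theta_\eps\to\theta$ in $L^\infty(0,T;H^s)$ for every $s<\frac{1+\alpha}2$.

\step{Step 2. The limit equations.}
The traces of $\bu_\eps$ converge weakly in $L^2(0,T;H^{1/2}(\Gamma))$. Together with the strong convergence of $\theta_\eps$, this gives $\partial_t\theta+u_1\partial_x\theta=0$.

Let $\bphi$ be smooth, $\bV$-valued and compactly supported in time. Test the momentum equation with its symmetric extension. We obtain
\[
\int_0^T\Big\{-\big(\rho_\eps\bu_\eps,\partial_t\bphi+(\bu_\eps\cdot\nabla)\bphi\big)+\tfrac12(\nabla\bu_\eps,\nabla\bphi)\Big\}\ud t
=\int_0^T(\eps\nabla\chi_\eps\otimes\nabla\chi_\eps,\nabla\bphi)\ud t .
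\]
The left side tends to $\mathcal B(\bu,\bphi)$. By \eqref{mu}, $\|\mu_\eps(t)\|_{L^2}^2\le\gamma_\eps^{-1/2}$ outside a set of times of measure at most $C\gamma_\eps^{-1/2}$. This exceptional set contributes $o(1)$ to the right side. Lemma \ref{Lstress} applies along any sequence of the remaining times, and hence uniformly on them. The right side therefore tends to
\[
\int_0^T\!\!\int_\Gamma\theta\,\partial_y\phi_2=-\int_0^T\!\!\int_\Gamma\theta\,\partial_x\phi_1=\int_0^T\langle\partial_x\theta,\phi_1\rangle\ud t .
\]
By density, $(\rho,\bu,\theta)$ is an admissible solution of \eqref{M} on $[0,T]$. Its bound depends only on $\rho_*,\rho^*$ and $E_0$.

\step{Step 3. Conclusion.}
By uniform convergence, $\theta(\cdot,t)$ has the same maximum and minimum as $\frac{\sqrt2}3\sqrt{\rho_0}\,|_\Gamma$ for every $t$. Theorem \ref{T3} gives $\osc_\Gamma\sqrt{\rho_0}\le CT^{-1/16}$, as required. The last assertion of the theorem follows from
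\[
\|\nabla\rho_\eps(t)\|_{L^\infty}\le\|\nabla\rho_0\|_{L^\infty}\exp\int_0^t\|\nabla\bu_\eps\|_{L^\infty}\ud t'.
\]
\hfill$\Box$

\section{Long-time behavior for fixed thickness}

For fixed $\eps$, the loss of regularity is postponed to infinite time. This contrasts with the exponential relaxation near a pure phase proved in \cite{LY}. The proof plays the rigidity of equilibria against a quantity conserved by transport, in the spirit of Kiselev and Yao \cite{KY}.

\begin{Theorem}\label{T6}
Let $(\rho,\bu,\chi)$ be a global symmetric strong solution of \eqref{nsac}--\eqref{bc} with data satisfying \eqref{data}. Assume that $\rho_0|_\Gamma$ is not constant and that $4\eps E_0<\int_\Omega\rho_0$. Then there is no sequence $t_n\to\infty$ along which $\rho(t_n)$ is equicontinuous. In particular, $\|\rho(t)\|_{C^\alpha}\to\infty$ as $t\to\infty$, for every $\alpha\in(0,1)$.
\end{Theorem}

\begin{proof}
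Otherwise, along a subsequence, $\rho(t_n)\to\rho_\infty$ uniformly. The limit is continuous, and $\osc_\Gamma\rho_\infty=\osc_\Gamma\rho_0>0$.

Consider the solution on $[t_n,t_n+1]$, shifted to $[0,1]$. By \eqref{energy}, $\bu\to0$ in $L^2H^1$ and $\mu\to0$ in $L^2L^2$. The transport equation then shows that $\rho\rightharpoonup\rho_\infty$. The phase variable is bounded in $L^2H^2$, and its time derivative tends to zero in $L^2L^1$. A subsequence therefore converges in $L^2H^1$ to a time-independent function $\chi_\infty$. Passing to the limit in \eqref{nsac}, we get
\[
\eps^2\Delta\chi_\infty=\rho_\infty F'(\chi_\infty),\qquad\rho_\infty\nabla F(\chi_\infty)=\nabla P
\]
for some function $P$. Both $\chi_\infty$ and $P$ are of class $C^1$.

The energy condition excludes $\chi_\infty\equiv0$. In $\Omega_+$ the function $\chi_\infty$ is nonnegative and superharmonic, and it vanishes on $\Gamma$. Hopf's lemma gives $\partial_y\chi_\infty>0$ on $\Gamma$, so $(x,\chi_\infty)$ are $C^1$ coordinates near $\Gamma$. In these coordinates, $P=P_0(\chi_\infty)$ and $\rho_\infty F'(\chi_\infty)=P_0'(\chi_\infty)$. Hence $\rho_\infty$ is constant on each curve $\{\chi_\infty=c\}$ near $\Gamma$ with $c>0$ small. Letting $c\to0$ shows that $\rho_\infty$ is constant on $\Gamma$, which is a contradiction.
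\end{proof}

\appendix
\section{Local existence and continuation}

For $2<r<3$, the trace space of $\mathbb E_T$ is $\mathbf X=W^{2-2/r,r}(\Omega_+)\cap\bV$. It embeds in $W^{1,r}\cap C^0(\overline{\Omega_+})$. We include $\sup_t\|\bv(t)\|_{\mathbf X}$ in the norm of $\mathbb E_T$.

\begin{Lemma}\label{LA}
There is $r\in(2,3)$, depending only on $\rho_*$ and $\rho^*$, with the following property. For every measurable $\rho$ with values in $[\rho_*,\rho^*]$, every $\boldsymbol f\in L^r(\Omega_+\times(0,T))$ and every $\bv_0\in\mathbf X$, the problem
\[
\rho\partial_t\bv-\tfrac12\Delta\bv+\nabla p=\boldsymbol f,\qquad\bv(0)=\bv_0
\]
has a unique solution $\bv\in\mathbb E_T$. It satisfies $\|\bv\|_{\mathbb E_T}\le C(\|\bv_0\|_{\mathbf X}+\|\boldsymbol f\|_{L^r})$, with $C$ independent of $T$.
\end{Lemma}

\begin{proof}
For $\rho\equiv\rho^*$, this is, after reflection, the maximal $L^r$ regularity of the Stokes system with no-slip conditions \cite{So}. For $\bv_0=0$, the corresponding map $K:\boldsymbol f\mapsto\rho^*\partial_t\bv$ is bounded on $L^q$ for $1<q<\infty$. Testing with $\partial_t\bv$ shows that its norm on $L^2$ is at most one. By the Riesz-Thorin theorem,
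\[
(1-\rho_*/\rho^*)\|K\|_{L^r\to L^r}<1
\]
for $r>2$ close to $2$. Write $\rho\partial_t\bv=\rho^*\partial_t\bv-(\rho^*-\rho)\partial_t\bv$ and sum the Neumann series.
\end{proof}

\step{A.1 Fixed point.}
Let $\theta_0\in C^{1,\alpha_0}$ and $\bv_0=\bu_0-\cS\theta_0\in\mathbf X$. This includes the data of Theorem \ref{T4}. Let $\mathcal K$ be the set of pairs $(\bar\theta,\bar\bv)$ with
\[
\|\bar\theta\|_{L^\infty(0,T;C^{1,\alpha_0})}\le R_1,\qquad\|\bar\bv\|_{\mathbb E_T}\le R_2,\qquad\|\partial_t\bar\theta\|_{L^\infty}\le R_3 .
\]
This set is convex and compact in $C([0,T];C^1)\times L^r(0,T;C^1)$.

Given a pair in $\mathcal K$, put $\bar\bu=\cS\bar\theta+\bar\bv$. Transport $\rho_0$ by $\bar\bu$ and $\theta_0$ by $\bar u_1|_\Gamma$, to obtain $\rho$ and $\theta$. Then use Lemma \ref{LA} to solve
\[
\rho\partial_t\bv-\tfrac12\Delta\bv+\nabla p=-\rho\big(\cS\partial_t\theta+(\bar\bu\cdot\nabla)\bar\bu\big),\qquad\bv(0)=\bv_0 .
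\]
For $T\le1$, the transport estimates and Lemmas \ref{LS} and \ref{LA} give
\begin{gather*}
\|\theta\|_{L^\infty C^{1,\alpha_0}}\le C\|\theta_0\|_{C^{1,\alpha_0}}\exp\big(CT^{1-1/r}(R_1+R_2)\big),\qquad
\|\partial_t\theta\|_{L^\infty}\le C(R_1+R_2)\|\partial_x\theta\|_{L^\infty},\\
\|\bv\|_{\mathbb E_T}\le C\|\bv_0\|_{\mathbf X}+CT^{1/r}\big(\|\partial_t\theta\|_{L^\infty}+(R_1+R_2)^2\big).
\end{gather*}
Choose $R_1$ and $R_2$ large, then $R_3$ large, and finally $T$ small. The map $(\bar\theta,\bar\bv)\mapsto(\theta,\bv)$ then sends $\mathcal K$ into itself. It is continuous, by the stability of Lipschitz flows and the uniqueness in Lemma \ref{LA}. Schauder's theorem gives a fixed point, and $\bu=\cS\theta+\bv$ is a strong solution. The existence time depends only on the density bounds, $\|\theta_0\|_{C^{1,\alpha_0}}$ and $\|\bv_0\|_{\mathbf X}$.

\step{A.2 Continuation.}
Suppose that $T<\infty$ and $|\partial_x\theta|\le L$ on $\T\times[0,T)$. By the energy identity, \eqref{class} holds on $(0,T)$. By Lemma \ref{LS}, $\bU=\cS\theta$ is bounded in $H^{3/2}\subset W^{1,4}$, and
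\[
\|\cS\partial_t\theta\|_{L^4}+\|(\bu\cdot\nabla)\bU\|\le C(1+L)\|\nabla\bu\| .
\]
Inequality \eqref{H1}, applied to $\bv=\bu-\bU$, gives $\bv\in L^\infty(0,T;\bV)\cap L^2(0,T;H^2)$. Hence $\bu\in L^\infty(0,T;H^1)$ and $\nabla\bu\in L^4(0,T;L^4)$. It follows that $\cS\partial_t\theta+(\bu\cdot\nabla)\bu\in L^3(\Omega_+\times(0,T))$, and Lemma \ref{LA} yields $\bv\in\mathbb E_T$.

Let $N(t)=e+\|\partial_x\theta(t)\|_{C^{\alpha_0}}$. Differentiating the equation for $\theta$ in $x$ gives
\[
N(t)\le N(0)+C\int_0^t\big(\|\partial_xu_1\|_{L^\infty(\Gamma)}N+L\|\partial_xu_1\|_{C^{\alpha_0}(\Gamma)}\big)\ud t' .
\]
By \eqref{Sprop} and the logarithmic estimate for the Hilbert transform,
\begin{align*}
\|\partial_xu_1\|_{L^\infty(\Gamma)}&\le C(1+L)\log N+C\|\bv\|_{W^{2,r}},\\
\|\partial_xu_1\|_{C^{\alpha_0}(\Gamma)}&\le CN+C\|\bv\|_{W^{2,r}} .
\end{align*}
The logarithmic Gr\"onwall inequality shows that $N$ is bounded on $[0,T)$. Since $\|\bv(t)\|_{\mathbf X}$ is also bounded, applying A.1 at a time close to $T$ extends the solution beyond $T$.\hfill$\Box$

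\end{document}
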